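# Discontinuous radial Fourier multipliers in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radial Fourier multiplier of $L^p(\mathbf R^2)$, $4/3\le p\le4$, need not be continuous away from the origin. This answers a question of de la Salle in the plane, and the range of $p$ is exact. The symbol is split into its even and odd parts with respect to the singular circle. For symbols built from two sequences, the resulting conditions are necessary and sufficient on $L^4$. We also show that the Lafforgue–de la Salle inequality for Schur multipliers on the sphere has no analog for $4/3\le p\le4$.

**AMS subject classifications.** 42B15, 42B25, 46L07

## 1. Introduction

The classical criteria for radial multipliers in the plane, due to Carleson and Sjölin [4], Córdoba [5], Carbery [1], Carbery, Gasper and Trebels [2] and Seeger [16], all make the symbol continuous away from the origin. On $L^p(\mathbf R^d)$ with $p<2d/(d+1)$ such continuity is necessary, and the characterizations in [9] and [11] belong to this range. For $p$ closer to $2$, radial test functions allow the symbol to jump (Herz [12]), but general test functions do not (Fefferman [7]).

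De la Salle [15] asked whether every radial multiplier of $L^p(\mathbf R^d)$, $d\ge2$, $p\ne2$, is continuous away from the origin. He proved that the primitive of the symbol is smooth in the sense of Zygmund, and observed that a negative answer would imply a form of the Kakeya conjecture. The purpose of this paper is to give a negative answer for $d=2$, in the whole range $4/3\le p\le4$.

A splitting by parity also occurs in Gasper and Trebels [10]. Their necessary conditions for ultraspherical multipliers control only differences of step two. They brought the sufficient conditions down to this level by separating even and odd parts and passing to a quadratic variable. Here we write a radial symbol as $m(\xi)=g(|\xi|^2-1)$ and put
$$g_e(s)=\{g(s)+g(-s)\}/2,\qquad g_o=g-g_e .$$
Zygmund's condition at $s=0$ compares the means of $g$ on the two sides of $0$, so it restricts only $g_o$. We therefore look for a criterion which demands decay of the odd part but only slow variation of the even part. Transplantation, the other tool in [10], is confined to radial functions. Our main tool is an $L^4$ estimate for averages over many scales.

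We need some notation. Let $M^p$ be the space of Fourier multipliers of $L^p(\mathbf R^2)$. Fix an even $C^\infty$ function $\chi$ which is nonincreasing on $[0,\infty)$, equal to $1$ on $[0,3/4]$ and equal to $0$ on $[1,\infty)$. Set
$$\chi_j(s)=\chi(2^js),\qquad \psi_j=\chi_j-\chi_{j+1}.$$
For a sequence $a=\{a_j\}_{j\ge0}$ let $\Delta a_j=a_j-a_{j+1}$ and, as in [10], measure size on dyadic blocks:
$$[a]=\sup_{N\in\mathbf N_0}\Big(\sum_{j=N}^{2N}|(j+1)a_j|^{4/3}\frac1{j+1}\Big)^{3/4}.$$
Thus $[a]<\infty$ if $a_j=O(1/j)$. For a bounded function $g$ which is $C^\infty$ on $\mathbf R\setminus\{0\}$ define
$$a_j^{(n)}(g)=\sup_{2^{-j-2}\le|s|\le2^{1-j}}\Big(|g_o(s)|+\sum_{i=1}^n|s^ig^{(i)}(s)|\Big),\qquad \|g\|_{(n)}=\|g\|_\infty+[a^{(n)}(g)].$$
The size of $g_e$ enters only through $\|g\|_\infty$. We write $A\approx B$ if $A/B$ lies between two positive constants.

**Theorem 1.1.** *Let $g$ be supported in $[-1/2,1/2]$ and let $m(\xi)=g(|\xi|^2-1)$, $\xi\in\mathbf R^2$.*

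*a) If $4/3\le p\le4$, then $\|m\|_{M^p}\le C\|g\|_{(8)}$.*

*b) If $b$ and $c$ are bounded sequences with $b_0=c_0=0$ and*
$$g(s)=\sum_{j\ge1}(b_j+c_j\operatorname{sgn}s)\,\psi_j(s),\tag{1}$$
*then, whenever one side is finite,*
$$\|m\|_{M^4}\approx\|b\|_\infty+[\Delta b]+[c].$$

Part a) applies to the even function
$$g(s)=\chi(8s)\,\sin\log\log(1/|s|),\tag{2}$$
for which $a_j^{(8)}(g)=O(1/(j+1))$. The corresponding $m$ is smooth off the unit circle and has no limit at it. If $\rho_1,\rho_2,\dots$ are distinct radii, then $\sum2^{-n}m(\xi/\rho_n)$ converges uniformly and in $M^p$.

On the other hand, a radial $m\in M^p$ multiplied by a Gaussian is the Fourier transform of a radial $L^p$ function. For $p<4/3$, Hölder's inequality and $J_0(t)=O(t^{-1/2})$ show that such a transform is continuous off the origin. Together with duality, these observations give

**Corollary 1.2.** *Let $1\le p\le\infty$.*

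*a) If $4/3\le p\le4$ and $\mathcal R\subset(0,\infty)$ is countable, there is a radial $m\in M^p$ whose profile on $(0,\infty)$ is discontinuous exactly at the points of $\mathcal R$. No change on a null set removes any of these discontinuities.*

*b) Every radial $m\in M^p$ agrees almost everywhere with a function continuous on $\mathbf R^2\setminus\{0\}$ if and only if $p<4/3$ or $p>4$.*

**Remarks.** 1. For a single term $\psi_j$, Theorem 1.1 b) gives the norm $j^{1/4}$, which is Córdoba's bound [5]. Adding such bounds is of no use for (2). That function is a sum of bumps of height about $1/j$, and even the sum of the heights diverges.

2. One-sided symbols correspond to $b=-c$. These are the subject of [16] and of the recent paper of Carbery and Seeger [3] on mollified disc multipliers, and we claim no novelty for this special case. Since $[c]<\infty$ forces $c_j\to0$, a discontinuity in (1) can only come from the even part.

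3. Our proof uses the exponent $4$ in an essential way. For $d\ge3$ the question in [15] is not decided here.

## 2. Proof of Theorem 1.1

For the functions (1) we have $a_j^{(8)}(g)\le C\sum_{|i-j|\le3}(|\Delta b_i|+|c_i|)$. So the upper bound in b) follows from a). The lower bound is proved in Section 3. By duality and interpolation it suffices to prove a) for $p=4$.

Set $r_\ell=2^{-2^\ell}$, so that $r_{\ell+1}=r_\ell^2$, and
$$\gamma(\xi_2)=\sqrt{1-\xi_2^2},\qquad h(\xi)=\xi_1-\gamma(\xi_2),\qquad \Omega=\{\xi:|\xi_2|\le1/10,\ |h(\xi)|\le r_4\}.$$
For $|\xi_2|\le1/2$ we have $|\gamma'|\le1$ and $1\le|\gamma''|\le2$. Hence, whenever the four points below lie in $\Omega$,
$$|\zeta_2\zeta_2'|\le|h(\xi)-h(\xi-\zeta)-h(\xi-\zeta')+h(\xi-\zeta-\zeta')|\le2|\zeta_2\zeta_2'|.\tag{3}$$
Let $\mathcal L$ be the class of $L^2$ functions with spectrum in $\Omega$; such functions are bounded. If $U$ is a function of one variable, $Uf$ denotes $U(h(D))f$. We write $\tau_yf(x)=f(x_1,x_2+y)$ and $|\zeta|_1=|\zeta_1|+|\zeta_2|$, and we use the Poisson kernel
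$$w_\lambda(y)=\frac{\lambda}{\pi(\lambda^2+y^2)},\qquad w_0=\delta_0 .$$
Recall that $w_\lambda*w_\mu=w_{\lambda+\mu}$, and that $w_\lambda\le Cw_\mu$ if $\lambda\approx\mu$.

**Proposition 2.1.** *If $f\in\mathcal L$, then $\|g(h(D))f\|_4\le C\|g\|_{(4)}\|f\|_4$.*

This implies Theorem 1.1 a). Away from the unit circle $m$ is smooth and has compact support. By a partition of unity and rotations it is therefore enough to treat $\theta m$, where $\theta\in C^\infty$ is supported in $\Omega$. There $|\xi|^2-1=2e^{L(\xi)}h(\xi)$, with $L$ smooth and $|L|\le3/4$. Put
$$g^\rho(s)=\frac1{2\pi}\int g(2e^us)\chi(u)e^{-i\rho u}\,du,\qquad\text{so that}\qquad \theta m=\int g^\rho(h)\,\theta e^{i\rho L}\,d\rho .$$
Four integrations by parts give $\|g^\rho\|_{(4)}\le C(1+|\rho|)^{-4}\|g\|_{(8)}$. Since $\|\theta e^{i\rho L}\|_{M^4}\le C(1+|\rho|)^2$, the assertion follows.

We now normalize $\|g\|_{(4)}=1$ and decompose $g$. By a *bump of order $j$* we mean a function $\phi(2^js)$, where $\phi$ is supported in $[-1,1]$ and $\|\phi\|_{C^4}\le C$. Let $e_j=g_e(2^{-j})$, $e_{-1}=0$, and
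$$g_j=(g-e_j)\psi_j+(e_j-e_{j-1})\chi_j,\qquad \alpha_j=a_j^{(4)}(g)+\frac1{j+1}.$$
On the support of $\psi_j$ we have $|g-e_j|\le|g_o|+|g_e-e_j|\le C\alpha_j$. Thus $g_j$ is $\alpha_j$ times a bump of order $j$. This is where the splitting by parity is used: one constant $e_j$ serves on both sides of $0$. The partial sums
$$\sum_{j=0}^ng_j=g\,(\chi_0-\chi_{n+1})+e_n\chi_{n+1}$$
are bounded by $1$ and converge to $g$ for $0<|s|\le3/4$. By Fatou's lemma we may replace $g$ by one of them, provided the constants do not depend on $n$.

For $\ell\ge3$ let $I_\ell=\{j:2^\ell\le j<2^{\ell+4}\}$. Since $[\alpha]\le C$,
$$\sum_{j\in I_\ell}\alpha_j^{4/3}\le C2^{-\ell/3},\qquad \sum_{j\in I_\ell}\alpha_j\le C.\tag{4}$$
A *block of level $\ell$* is a sum $\sum_{j\in I_\ell}\alpha_j\phi_j$, where $\phi_j$ is a bump of order $j$. It vanishes for $|s|\ge r_\ell$. A *shell of level $\ell$* is a block which also vanishes for $|s|\le r_{\ell+4}$.

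The cutoff
$$P_\ell=2^{-\ell}\sum_{2^\ell\le j<2^{\ell+1}}\chi_j$$
equals $1$ for $|s|\le r_{\ell+1}$. So $P_\ell,\dots,P_{\ell+3}$ are blocks of level $\ell$, and their differences are shells of level $\ell$.

The product $g\,(P_\ell-P_{\ell+1})$ is also a shell of level $\ell$. Indeed, if $P_\ell-P_{\ell+1}=\sum\alpha_j\phi_j$, the product equals
$$\sum_{j\in I_\ell}\Big(\alpha_j\phi_j\sum_{i\le j}g_i+g_j\sum_{i\in I_\ell,\ i<j}\alpha_i\phi_i\Big).$$
The inner sums are bounded, and their derivatives of order $k\le4$ are $O(2^{jk})$.

Finally let
$$\sigma_\ell(t)=\chi\big(t/(4r_{\ell-1})\big)-\chi(t/r_{\ell+2}),\qquad \kappa_\ell=\delta_0+w_{1/r_{\ell-1}}(y)\,dy .$$
Note that $0\le\sigma_\ell\le1$.

**Lemma 2.2.** *Let $f,f'\in\mathcal L$.*

*a) If $U_\ell$ is a shell and $U_\ell'$ a block of level $\ell$, then*
$$\sum_{\ell\ge3}\int\|\tau_yU_\ell f\cdot U_\ell'f'\|_2^2\,d\kappa_\ell(y)\le C\|f\|_4^2\|f'\|_4^2 .$$

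*b) There holds*
$$\sum_{\ell\ge3}\int\big\|\sigma_\ell(D_2)\big(\tau_yP_{\ell+3}f\cdot\overline{P_{\ell+3}f}\big)\big\|_2^2\,d\kappa_\ell(y)\le C\|f\|_4^4 .$$

Let us first deduce Proposition 2.1 from the lemma. Put
$$F=gf,\qquad G_\ell=P_\ell F,\qquad F_\ell=G_\ell-G_{\ell+1}.$$
Then $F_\ell$ is a shell of level $\ell$ applied to $f$. Also $G_3=F$ and $\|G_\ell\|_4\le C\|\hat G_\ell\|_{4/3}\to0$. Therefore
$$\|F\|_4^4=\sum_{\ell\ge3}\big(\|G_\ell\|_4^4-\|G_{\ell+1}\|_4^4\big).$$
Fix $\ell$ and write $G=G_{\ell+3}$, $Z=G_\ell-G$, $Z'=G_{\ell+1}-G$. Pointwise,
$$\Big||G_\ell|^4-|G_{\ell+1}|^4-4\operatorname{Re}\big(F_\ell\bar G|G|^2\big)\Big|\le C|F_\ell|\,(|Z|+|Z'|)\,(|G|+|Z|+|Z'|)^2 .$$
The integral of the right side is bounded by a fixed number of terms $\|F_\ell B\|_2\|AB\|_2$, where $A$ is a shell and $B$ a block applied to $F$. By Lemma 2.2 a) their sum over $\ell$ is at most $C\|f\|_4\|F\|_4^3$.

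There remains
$$\Lambda_\ell=\int F_\ell\bar G|G|^2dx=c\iiint\hat F_\ell(\xi)\,\overline{\hat G(\xi-\zeta)}\;\overline{\hat G(\xi-\zeta')}\,\hat G(\xi-\zeta-\zeta')\,d\xi\,d\zeta\,d\zeta'.$$
On the support of the integrand $r_{\ell+2}\le|h(\xi)|\le r_\ell$, while $|h|\le r_{\ell+3}$ at the other three points. By (3),
$$r_{\ell+2}/4\le|\zeta_2\zeta_2'|\le4r_\ell .$$
Since $|\zeta_2|,|\zeta_2'|\le1/5$, both numbers are at least $r_{\ell+2}$, and one of them is at most $2r_{\ell-1}$.

With $\beta(t)=\chi(t/(4r_{\ell-1}))$ we may therefore insert the factor
$$1=\beta(\zeta_2)+\beta(\zeta_2')-\beta(\zeta_2)\beta(\zeta_2').$$
By the symmetry in $\zeta$ and $\zeta'$ it can be replaced by $\sigma_\ell(\zeta_2)\,(2-\beta(\zeta_2'))$. Now $2-\beta$ is the Fourier transform of a measure dominated by $C\kappa_\ell$. Hence
$$|\Lambda_\ell|\le C\int\big|\big\langle\tau_yF_\ell\cdot\bar G,\ \sigma_\ell(D_2)(\tau_yG\cdot\bar G)\big\rangle\big|\,d\kappa_\ell(y).$$
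The Cauchy–Schwarz inequality and both parts of the lemma give $\sum|\Lambda_\ell|\le C\|f\|_4\|F\|_4^3$. Thus $\|F\|_4^4\le C\|f\|_4\|F\|_4^3$, and since $\|F\|_4<\infty$, Proposition 2.1 follows.

The proof of Lemma 2.2 rests on two further lemmas. The first is a telescoping argument of the kind used by Kovač [13] and by Durcik, Kovač, Škreb and Thiele [6].

For $v\in\mathbf R^2$ let $\mathcal A(\zeta,v)$ be the Fourier transform of $x\mapsto f(x+v)\overline{f(x)}$. We abbreviate $\mathcal A(\zeta,(0,y))$ to $\mathcal A(\zeta,y)$. Clearly $\|\mathcal A(\cdot,v)\|_2\le C\|f\|_4^2$. If $\nu,\nu'$ are finite even measures on $\mathbf R^2$, then
$$\iint\hat\nu'(\zeta)|\mathcal A(\zeta,v)|^2\,d\zeta\,d\nu(v)=\iint\hat\nu(\zeta)|\mathcal A(\zeta,v)|^2\,d\zeta\,d\nu'(v).\tag{5}$$
Indeed, both sides equal
$$(2\pi)^2\iiint f(x+u+v)\,\overline{f(x+u)f(x+v)}\,f(x)\,dx\,d\nu'(u)\,d\nu(v).$$

**Lemma 2.3.** *Let each of $q,q'$ be one of the functions $|\zeta|_1$, $|\zeta_2|$. Let $\nu_\lambda$ be the probability measure with Fourier transform $e^{-\lambda q}$. If $0\le\lambda_3\le\lambda_4\le\dots$, then*
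$$\sum_{\ell\ge3}\int\!\!\int_{r_{\ell+5}\le q'(\zeta)\le r_{\ell-2}}|\mathcal A(\zeta,v)|^2\,d\zeta\,d\nu_{\lambda_\ell}(v)\le C\|f\|_4^4 .$$

**Proof.** Set
$$Q(\lambda,\mu)=\iint e^{-\mu q'(\zeta)}|\mathcal A(\zeta,v)|^2\,d\zeta\,d\nu_\lambda(v).$$
Then $0\le Q\le C\|f\|_4^4$ and $Q$ is nonincreasing in $\mu$. By (5) it is also nonincreasing in $\lambda$. On the $\ell$-th region we have $e^{-q'/r_{\ell-2}}-e^{-q'/r_{\ell+6}}\ge e^{-1}-e^{-2}$. With $Q_\ell=Q(\lambda_\ell,1/r_{\ell-2})$, the $\ell$-th term is therefore at most
$$C\{Q(\lambda_\ell,1/r_{\ell-2})-Q(\lambda_\ell,1/r_{\ell+6})\}\le C(Q_\ell-Q_{\ell+8}).$$
The sum telescopes. ∎

The second lemma concerns time averages closely related to the square function in [1]. Choose an even probability density $\varphi(t)\approx(1+|t|)^{-4}$ with $\hat\varphi$ supported in $[-1,1]$. For example, convolve $(1+t^2)^{-2}$ with a suitable nonnegative Schwartz function. Then $\hat\varphi\in C^2$. For $f\in\mathcal L$ put
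$$u_t=e^{ith(D)}f,\qquad S_j^y=\int\varphi(t)\,\tau_yu_{2^jt}\cdot\overline{u_{2^jt}}\,dt,\qquad S_j=S_j^0 .$$
Fourier inversion and the Cauchy–Schwarz inequality show that
$$|\phi f|^2\le CS_j\quad\text{for every bump $\phi$ of order $j$.}\tag{6}$$
Let $W_\ell=\{\zeta:r_{\ell+5}\le|\zeta|_1\le r_{\ell-2}\}$.

**Lemma 2.4.** *Let $f\in\mathcal L$ and $y\in\mathbf R$.*

*a) $\widehat{S_j^y}(\zeta)=0$ unless $|\zeta|_1\le2^{-j}+2|\zeta_2|$, and $\|S_j^y\|_2^2\le C(j+1)\|f\|_4^4$.*

*b) If $j\in I_\ell$, then*
$$\int_{|\zeta|_1\le r_{\ell+5}}|\widehat{S_j^y}(\zeta)-\mathcal A(\zeta,y)|^2d\zeta\le Cr_{\ell+4}^2\|f\|_4^4 .$$

*c) If $0\le\mu_3\le\mu_4\le\dots$, then*
$$\sum_{\ell\ge3}2^{-\ell}\sum_{j\in I_\ell}\int w_{\mu_\ell}(y)\int_{W_\ell}|\widehat{S_j^y}(\zeta)|^2\,d\zeta\,dy\le C\|f\|_4^4 .$$

**Proof.** Only $\zeta\in\Omega-\Omega$ need be considered. Let $\eta\in C^\infty$ equal $1$ on $[-1/10,1/10]$ and be supported in $[-1/5,1/5]$. Then
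$$\widehat{S_j^y}(\zeta)=(2\pi)^{-2}\int B(\xi_2)\,e^{iy\xi_2}\hat f(\xi)\overline{\hat f(\xi-\zeta)}\,d\xi,\tag{7}$$
where
$$B(\xi_2)=\eta(\xi_2)\,\hat\varphi\big(2^j\{\zeta_1-\gamma(\xi_2)+\gamma(\xi_2-\zeta_2)\}\big).$$
The expression in braces is $h(\xi)-h(\xi-\zeta)$, and the support assertion follows.

The derivative of this expression has constant sign and size $\approx|\zeta_2|$, and its second derivative is $O(|\zeta_2|)$. Put $\lambda=1+2^j|\zeta|_1$, so that $\lambda\approx1+2^j|\zeta_2|$ when $B\ne0$. Then $B$ is supported in an interval of length $C/\lambda$, with $|B|\le C$ and $|B''|\le C\lambda^2$. Consequently $|\check B|\le Cw_\lambda$.

By (7), $\widehat{S_j^y}(\zeta)=\int\check B(z)\mathcal A(\zeta,y+z)\,dz$ for the appropriate sign convention in $\check B$, whence
$$|\widehat{S_j^y}(\zeta)|^2\le C\int w_{1+2^j|\zeta|_1}(z)\,|\mathcal A(\zeta,y+z)|^2dz.\tag{8}$$
Since $\lambda$ ranges over $O(j+1)$ dyadic intervals, a) follows.

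In the situation of b) we have $2^j|\zeta|_1\le r_{\ell+4}$. So $\|B-\eta\|_{C^2}\le Cr_{\ell+4}$, and the inverse transform of $B-\eta$ is at most $Cr_{\ell+4}w_1$. This gives b).

For c) write $H(\zeta,\lambda)=\int w_\lambda(z)|\mathcal A(\zeta,z)|^2dz$. Fix $\zeta$ and let $j$ run through $I_\ell$. Each dyadic interval above $2$ contains at most two of the numbers $1+2^j|\zeta|_1$. Hence (8) yields
$$2^{-\ell}\sum_{j\in I_\ell}\int w_{\mu_\ell}(y)|\widehat{S_j^y}(\zeta)|^2dy\le CH(\zeta,\mu_\ell+1)+C\int_0^{17}H(\zeta,\mu_\ell+r_\ell^{-u})\,du .$$
For fixed $u$ the sequence $\mu_\ell+r_\ell^{-u}$ is nondecreasing. Integrate over $W_\ell$ and apply Lemma 2.3 with $q=|\zeta_2|$ and $q'=|\zeta|_1$. ∎

**Proof of Lemma 2.2.** Let $V_\ell$ and $E_\ell$ be the positive convolution operators with multipliers $e^{-|\zeta_2|/r_{\ell-1}}$ and $e^{-|\zeta|_1/r_{\ell+4}}$. On nonnegative functions,
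$$V_\ell^2\le2V_\ell,\qquad V_\ell E_\ell\le2E_\ell,\qquad E_\ell E_i\le4E_\ell\quad(i\le\ell).$$

We first prove that for every block $U$ of level $\ell$
$$V_\ell|Uf|^2\le C\big(E_\ell|f|^2+D_\ell f\big),\qquad\text{where}\quad\sum_{\ell\ge3}\|D_\ell f\|_2^2\le C\|f\|_4^4.\tag{9}$$
By (6), (4) and the Cauchy–Schwarz inequality,
$$|Uf|^2\le C\sum_{j\in I_\ell}\pi_jS_j,\qquad \pi_j=2^{-\ell/3}\alpha_j^{2/3}.$$
Here $\sum\pi_j^2\le C2^{-\ell}$ and $\sum\pi_j\le C$. So the inequality in (9) holds with
$$D_\ell f=\Big(2^{-\ell}\sum_{j\in I_\ell}\big|V_\ell S_j-E_\ell|f|^2\big|^2\Big)^{1/2}.$$
We estimate $\|D_\ell f\|_2^2$ by Plancherel's theorem on three regions.

- For $|\zeta|_1\le r_{\ell+5}$ both multipliers are $1+O(r_{\ell+4})$. By Lemma 2.4 b) the contribution is at most $Cr_{\ell+4}^2\|f\|_4^4$.
- For $|\zeta|_1\ge r_{\ell-2}$ we have $|\zeta_2|\ge r_{\ell-2}/4$ on the support of $\widehat{S_j}$. So both multipliers are $O(r_{\ell-2})$ where they matter. By Lemma 2.4 a) the contribution is at most $C2^\ell r_{\ell-2}^2\|f\|_4^4$.
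- On $W_\ell$ we estimate the two terms separately, by Lemma 2.4 c) with $\mu_\ell=0$ and Lemma 2.3 with $\lambda_\ell=0$.

Summation over $\ell$ proves (9).

Next let $A_\ell=U_\ell f$ with shells $U_\ell$, and restrict all sums to finitely many $\ell$. We claim that
$$Y=\sum_\ell E_\ell|A_\ell|^2\qquad\text{satisfies}\qquad\|Y\|_2\le C\|f\|_4^2.\tag{10}$$
Put $r=r_{\ell+4}$ and consider the symbols $\eta(\xi_2)U_i(h(\xi))$, $i\le\ell$. At each point at most five of them are nonzero. By (4) their derivatives of order $k\le2$ are $O(r^{-k})$.

Plancherel's theorem and Leibniz' rule now show that the adjoint of $f\mapsto\{U_if\}_{i\le\ell}$ is bounded from $L^2(w;l^2)$ to $L^2(w)$, for $w=(1+r^2x_1^2)(1+r^2x_2^2)$. The kernel of $E_\ell$ is a multiple of $1/w$. Duality and translation therefore give
$$E_\ell\sum_{i\le\ell}|A_i|^2\le CE_\ell|f|^2 .$$
As in the usual proof of the dual Doob inequality,
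$$\|Y\|_2^2\le2\sum_\ell\int|A_\ell|^2\sum_{i\le\ell}E_\ell E_i|A_i|^2\le C\sum_\ell\int|A_\ell|^2E_\ell|f|^2=C\int Y|f|^2 .$$
This implies (10).

Write $X_\ell=V_\ell|A_\ell|^2$ and $\mathcal X^2=\sum\|X_\ell\|_2^2$. By (9), applied to $f'$, and (10),
$$\sum_\ell\int X_\ell\,V_\ell|U_\ell'f'|^2\le C\int Y|f'|^2+C\mathcal X\|f'\|_4^2\le C\big(\|f\|_4^2+\mathcal X\big)\|f'\|_4^2.\tag{11}$$
The choice $U_\ell'=U_\ell$, $f'=f$ shows that $\mathcal X\le C\|f\|_4^2$. So the left side of (11) is at most $C\|f\|_4^2\|f'\|_4^2$.

To finish part a) we use the biorthogonality argument of Fefferman [8] and Córdoba [5]. Let $A,A'\in\mathcal L$ have spectra in $\{|h|\le r_\ell\}$. Take $\omega\in C_c^\infty$ with $\sum\omega(\cdot-n)=1$, and set $A^n=\omega(D_2/r_{\ell-1}-n)A$, and likewise $A'^n$.

By (3), the spectra of $A^nA'^{n'}$ and $A^kA'^{k'}$ meet only if $(k,k')$ or $(k',k)$ lies within bounded distance of $(n,n')$. Moreover, the numbers $A^n(x)$ are the Fourier coefficients of the periodization of $z\mapsto\check\omega(z)A(x_1,x_2-z/r_{\ell-1})$, up to a constant factor. Parseval's formula thus gives $\sum_n|A^n|^2\le CV_\ell|A|^2$. Hence
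$$\|AA'\|_2^2\le C\int V_\ell|A|^2\;V_\ell|A'|^2 .$$
Apply this to $\tau_yA_\ell$ and $U'_\ell f'$, and integrate against $\kappa_\ell$, using $V_\ell^2\le2V_\ell$. Part a) now follows from (11).

We turn to part b). Let $\Sigma^z$ be the mean of the $S_j^z$, and $\Phi(t)$ the mean of the densities $2^{-j}\varphi(2^{-j}t)$, over $2^{\ell+3}\le j<2^{\ell+4}$. The function $G=P_{\ell+3}f$ is an integral of the $u_t$ against a density dominated by $C\Phi$. Since $\sigma_\ell^2\le\sigma_\ell$, the Cauchy–Schwarz inequality gives
$$\|\sigma_\ell(D_2)(\tau_yG\cdot\bar G)\|_2^2\le C\iint\Phi(t)\Phi(t')\,\big\langle\sigma_\ell(D_2)(\tau_yu_t\cdot\bar u_{t'}),\ \tau_yu_t\cdot\bar u_{t'}\big\rangle\,dt\,dt'.$$
Write $\sigma_\ell(D_2)=\int\check\sigma_\ell(z)\tau_z\,dz$ and regroup the four factors. The right side becomes
$$C\int\check\sigma_\ell(z)\langle\tau_y\Sigma^z,\Sigma^z\rangle\,dz=C'\int e^{iy\zeta_2}\Theta_\ell(\zeta)\,d\zeta,\qquad \Theta_\ell(\zeta)=\int\check\sigma_\ell(z)|\widehat{\Sigma^z}(\zeta)|^2dz.\tag{12}$$
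We shall use the bound $|\check\sigma_\ell|\le C(w_{1/r_{\ell-1}}+w_{1/r_{\ell+2}})$.

By (7), $\Theta_\ell(\zeta)$ is an integral over pairs $\xi,\xi'$ which contains the factor $\sigma_\ell(\xi_2-\xi_2')$. On its support
$$|h(\xi)-h(\xi-\zeta)|\le r_{\ell+3},\qquad|h(\xi')-h(\xi'-\zeta)|\le r_{\ell+3},\qquad|\xi_2-\xi_2'|\ge\tfrac34r_{\ell+2}.$$
Then (3) gives $|\zeta_2|\le3r_{\ell+2}$. So $\Theta_\ell(\zeta)=0$ for $|\zeta|_1>r_{\ell-2}$. By convexity and Lemma 2.4 c),
$$\sum_\ell\int_{W_\ell}|\Theta_\ell|\le C\|f\|_4^4 .$$

On the remaining region $|\zeta|_1\le r_{\ell+5}$ we replace $\widehat{\Sigma^z}(\zeta)$ by $\mathcal A(\zeta,z)$, and $e^{iy\zeta_2}$ by $e^{-|\zeta|_1/r_{\ell+4}}$. By Lemma 2.4 b) the error in (12) is at most $Cr_{\ell+4}(1+|y|^{1/2})\|f\|_4^4$. Its integral against $\kappa_\ell$ is at most $Cr_\ell\|f\|_4^4$.

We then extend the $\zeta$-integration to the whole plane. The added contributions of the sets $W_\ell$ are summable by Lemma 2.3, and for $|\zeta|_1\ge r_{\ell-2}$ the exponential is at most $r_{\ell-2}$. By (5), what is left equals
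$$\iint\check\sigma_\ell(z)e^{-|\zeta|_1/r_{\ell+4}}|\mathcal A(\zeta,z)|^2\,d\zeta\,dz=\iint\sigma_\ell(\zeta_2)|\mathcal A(\zeta,v)|^2\,d\zeta\,d\nu_{1/r_{\ell+4}}(v),$$
where $\nu_\lambda$ corresponds to $q=|\zeta|_1$. Since $\sigma_\ell$ is supported in $r_{\ell+5}\le|t|\le r_{\ell-2}$, Lemma 2.3 with $q'=|\zeta_2|$ bounds the sum over $\ell$ by $C\|f\|_4^4$. This proves b), and with it Theorem 1.1 a). ∎

## 3. Necessary conditions for radial multipliers

The following conditions require no smoothness of the symbol. Part b) completes the proof of Theorem 1.1.

**Theorem 3.1.** *Let $m(\xi)=g(|\xi|^2-1)$ belong to $M^4$.*

*a) Let $\vartheta\in C^\infty$ be supported in $[-3/4,3/4]$ and have integral zero. Put $d_j=\int g(2^{-j}s)\vartheta(s)\,ds$. Then $[d]\le C_\vartheta\|m\|_{M^4}$.*

*b) If $g$ is given by (1), then $\|b\|_\infty+[\Delta b]+[c]\le C\|m\|_{M^4}$.*

**Remarks.** 4. The oscillation in (2) cannot be made faster at the endpoints. For $b_j=\exp(i(\log j)^\beta)$, $\beta>0$, and $c=0$, the symbol defined by (1) belongs to $M^4$ if and only if $\beta\le1$.

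5. Only radial test functions occur in the proof. So a symbol of the form (1) which is bounded on the radial functions in $L^4(\mathbf R^2)$ is bounded on all of $L^4(\mathbf R^2)$.

**Proof.** For $j\ge1$ and smooth $\vartheta$ supported in $[-1,1]$, let $k_j[\vartheta]$ be the inverse Fourier transform of $2^j\vartheta(2^j(|\xi|^2-1))$. Thus
$$k_j[\vartheta](x)=\frac1{4\pi}\int\vartheta(s)\,J_0\big(|x|\sqrt{1+2^{-j}s}\big)\,ds .$$
The asymptotic expansion of $J_0$ and two integrations by parts give
$$|k_j[\vartheta](x)|\le C(1+|x|)^{-1/2}(1+2^{-j}|x|)^{-2}.\tag{13}$$
If $\int\vartheta=0$, the bound $|J_0'(t)|\le C(1+t)^{-1/2}$ also gives
$$|k_j[\vartheta](x)|\le C2^{-j}(1+|x|)^{1/2}.\tag{14}$$

For $N\ge1$ and arbitrary numbers $\beta_j$ consider
$$f=\sum_{i=1}^N2^{-i}k_i[\chi],\qquad f'=\sum_{j=N}^{2N}\beta_jk_j[\vartheta].$$
By (13), $|f(x)|\le C(1+|x|)^{-3/2}\min\{1,2^N/|x|\}$, so that $\|f\|_{4/3}\le CN^{3/4}$. By (13) and (14),
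$$|f'(x)|\le C2^{-n/2}\sum_j2^{-|j-n|}|\beta_j|\qquad\text{when }1+|x|\approx2^n,$$
so that $\|f'\|_4\le C\|\beta\|_{l^4}$.

Since $\hat f=N$ on the support of $\hat f'$, and $M^4=M^{4/3}$,
$$\pi N\Big|\sum_{j=N}^{2N}\beta_jd_j\Big|=\Big|\int m\hat f\hat f'\,d\xi\Big|\le CN^{3/4}\|m\|_{M^4}\|\beta\|_{l^4}.$$
Duality gives a). The term $N=0$ is controlled by $\|m\|_\infty$.

For b) take $\vartheta_0\in C_c^\infty(1/2,3/4)$ with integral $1$, and note that $\psi_0=1$ on $[1/2,3/4]$. The odd function $\vartheta_0(s)-\vartheta_0(-s)$ gives $d_j=2c_j$. The even function $\vartheta_0(|s|)-2\vartheta_0(2|s|)$ gives $d_j=2\Delta b_j$. Finally $\|b\|_\infty\le\|m\|_\infty$. ∎

## 4. Schur multipliers on the sphere

The question in [15] arose from a problem about zonal kernels. For a function $\phi$ on $[-1,1]$ let $\|\phi\|_{MS^p}$ be the least constant $C$ such that
$$\|(\phi(x_a\cdot y_b)M_{ab})\|_{S^p}\le C\|M\|_{S^p}$$
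for all finite families of unit vectors $x_a,y_b\in\mathbf R^3$ and all matrices $M$. Here $S^p$ is the Schatten class. Using estimates for Legendre polynomials, Lafforgue and de la Salle [14] showed that for continuous $\phi$ and $p>4$
$$|\phi(\delta)-\phi(0)|\le C_p|\delta|^{1/2-2/p}\|\phi\|_{MS^p},\qquad|\delta|\le1/2.\tag{15}$$
This is the main step in their proof that the noncommutative $L^p$ space of $SL_3(\mathbf Z)$ fails the completely bounded approximation property for $p>4$.

The point $0$ is the equator $\theta=\pi/2$, the line of reflection in [10]. An even $\phi$ is a kernel on the projective plane, and there the equator becomes the incidence relation between points and lines. The averages used in Section 2 are even, and they show that the range of (15) cannot be enlarged.

**Theorem 4.1.** *For $N\ge4$ let $\phi_N=N^{-1}\sum_{N\le j<2N}\chi_j$, so that $\phi_N(0)=1$ and $\phi_N(t)=0$ for $|t|\ge2^{-N}$. Then*
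$$\|\phi_N\|_{MS^p}\le C,\qquad4/3\le p\le4,$$
*with an absolute constant $C$. Consequently, for these $p$, (15) fails with any modulus of continuity in place of $|\delta|^{1/2-2/p}$.*

**Remark.** 6. The theorem says that the smooth functions in the unit ball of $MS^p$ are not equicontinuous. We do not claim that $MS^p$ contains a function with an essential discontinuity in $(-1,1)$. That would require a matrix-valued version of Lemma 2.2.

**Proof.** By duality and interpolation we may take $p=4$. Partition the sphere into finitely many sets of diameter at most $1/100$. Passing to a submatrix does not increase the norm, so we may assume that the $x_a$ lie in one of these sets and the $y_b$ in one of them.

If the multiplier does not vanish identically on these points, a rotation brings the $x_a$ within distance $1/4$ of $(1,0,0)$ and the $y_b$ within distance $1/4$ of $(0,0,1)$. In projective coordinates,
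$$x_a=\mu_a(1,s_a,\xi_a),\qquad y_b=\nu_b(\eta_b,t_b,1),\qquad x_a\cdot y_b=\mu_a\nu_b(\xi_a+\eta_b+s_at_b),$$
with $|s_a|,|t_b|\le1/2$ and $3/4\le\mu_a,\nu_b\le1$.

Apply Fourier inversion to the test function $(u,s)\mapsto\chi(u)\chi(e^us)$, with $u=\log\mu_a\nu_b$ and $s=2^j(\xi_a+\eta_b+s_at_b)$. Unimodular factors depending only on $a$ or only on $b$ do not change the norm. So, with $M(\lambda)=(e^{i\lambda s_at_b}M_{ab})$, Hölder's inequality gives
$$\|(\phi_N(x_a\cdot y_b)M_{ab})\|_{S^4}^4\le\frac CN\sum_{j=N}^{2N-1}\int w_{2^j}(\lambda)\,\|M(\lambda)\|_{S^4}^4\,d\lambda.\tag{16}$$

Put $\Psi_{bb'}(v)=\sum_a\overline{M_{ab}}M_{ab'}e^{ivs_a}$. Then
$$\|M(\lambda)\|_{S^4}^4=\sum_{b,b'}\big|\Psi_{bb'}(\lambda(t_{b'}-t_b))\big|^2,\qquad\sum_{b,b'}|\Psi_{bb'}(v)|^2\le\|M\|_{S^4}^4 .$$
The second relation holds because $\Psi(v)=M^*DM$ with $D$ unitary.

The frequencies of $\Psi_{bb'}$ lie in $[-1/2,1/2]$, so $|\Psi_{bb'}|^2\le Cw_1*|\Psi_{bb'}|^2$. Hence, for $|t|\le1$,
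$$\int w_{2^j}(\lambda)|\Psi_{bb'}(\lambda t)|^2d\lambda\le C\int w_{1+2^j|t|}(v)|\Psi_{bb'}(v)|^2dv .$$
As in Lemma 2.4 c),
$$\frac1N\sum_{j=N}^{2N-1}w_{1+2^j|t|}\le Cw_1+\frac CN\sum_{n=0}^{2N}w_{2^n}.$$
The right side does not depend on $t$ and has bounded integral. Summation over $b$ and $b'$ now bounds (16) by $C\|M\|_{S^4}^4$. ∎

## References

[1] A. Carbery, The boundedness of the maximal Bochner–Riesz operator on $L^4(\mathbf R^2)$, *Duke Math. J.* 50 (1983), 409–416.

[2] A. Carbery, G. Gasper and W. Trebels, Radial Fourier multipliers of $L^p(\mathbf R^2)$, *Proc. Nat. Acad. Sci. U.S.A.* 81 (1984), 3254–3255.

[3] A. Carbery and A. Seeger, Mollified disc multipliers, arXiv:2609.32919.

[4] L. Carleson and P. Sjölin, Oscillatory integrals and a multiplier problem for the disc, *Studia Math.* 44 (1972), 287–299.

[5] A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, *Amer. J. Math.* 99 (1977), 1–22.

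[6] P. Durcik, V. Kovač, K. A. Škreb and C. Thiele, Norm variation of ergodic averages with respect to two commuting transformations, *Ergodic Theory Dynam. Systems* 39 (2019), 658–688.

[7] C. Fefferman, The multiplier problem for the ball, *Ann. of Math.* 94 (1971), 330–336.

[8] C. Fefferman, A note on spherical summation multipliers, *Israel J. Math.* 15 (1973), 44–52.

[9] G. Garrigós and A. Seeger, Characterizations of Hankel multipliers, *Math. Ann.* 342 (2008), 31–68.

[10] G. Gasper and W. Trebels, Ultraspherical multipliers revisited, arXiv:math/9504216.

[11] Y. Heo, F. Nazarov and A. Seeger, Radial Fourier multipliers in high dimensions, *Acta Math.* 206 (2011), 55–92.

[12] C. S. Herz, On the mean inversion of Fourier and Hankel transforms, *Proc. Nat. Acad. Sci. U.S.A.* 40 (1954), 996–999.

[13] V. Kovač, Boundedness of the twisted paraproduct, *Rev. Mat. Iberoam.* 28 (2012), 1143–1164.

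[14] V. Lafforgue and M. de la Salle, Noncommutative $L^p$-spaces without the completely bounded approximation property, *Duke Math. J.* 160 (2011), 71–116.

[15] M. de la Salle, Kakeya conjecture and high-rank lattice von Neumann algebras, arXiv:2602.14623.

[16] A. Seeger, Endpoint inequalities for Bochner–Riesz multipliers in the plane, *Pacific J. Math.* 174 (1996), 543–553.
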